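\documentclass[twoside,a4paper,12pt,centertags]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\mV}{{\mathcal V}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\mT}{{\mathcal T}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\dom}{\mathsf{D}}
\newcommand{\brac}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[The Kato estimate for mixed boundary conditions]
{The Kato square root estimate for mixed boundary conditions,
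without interpolation or stopping times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J25, 47B44, 42B25}

\begin{document}
\maketitle

\section{Introduction}

Mixed boundary conditions enter the Kato square root problem through the
domain of a sesquilinear form. Given a Lipschitz domain $\Omega\subset\R^n$
with boundary $\Sigma$, and a relatively open set $\Sigma_1\subset\Sigma$,
the form domain is
\begin{equation}\label{vspace}
 \mV=\{u\in H^1(\Omega;\C):\supp(u|_\Sigma)\subset\overline{\Sigma_1}\},
\end{equation}
where $u|_\Sigma$ is the trace of $u$. Write $Su=(u,\nabla u)$, and let
$(\cdot,\cdot)$ and $\|\cdot\|$ be the $L_2$ inner product and norm.
For $A\in L_\infty(\Omega;\mL(\C^{1+n}))$ consider the form
$J_A[u,v]=(ASu,Sv)$ on $\mV$, and assume that for some $\kappa>0$
\begin{equation}\label{garding}
 \re J_A[u,u]\ge\kappa\|Su\|^2\qquad\text{for all }u\in\mV.
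\end{equation}
The identity $(L_Au,v)=J_A[u,v]$ then defines a maximal accretive operator
$L_A$ in $L_2(\Omega;\C)$. This is a divergence form operator with lower order
terms, subject to the natural boundary condition on $\Sigma_1$ and to the
Dirichlet condition on the rest of $\Sigma$. It has a unique maximal accretive
square root \cite[VI -- Theorem 2.1, V -- Theorem 3.35]{kato}, and the question
is whether $\dom(\sqrt{L_A})=\mV$.

Auscher, Hofmann, Lacey, McIntosh and Tchamitchian \cite{AHLMcT} gave a
positive answer on $\R^n$, and Auscher and Tchamitchian \cite{AT2} treated pure
Dirichlet and Neumann conditions on strongly Lipschitz domains. The mixed
case, raised by Lions \cite{lions}, was settled by Axelsson, Keith and
McIntosh. Our purpose is to give a short and self-contained proof of their
theorem \cite[Theorem 1.1]{AKM}.

\begin{thm}\label{main}
Let $n\in\N$. Suppose that $\Omega'\subset\R^n$ is a smooth domain and that
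$\Sigma_1'$ is a smooth open subset of $\partial\Omega'$. Suppose that, outside
a bounded set, $\Omega'$ agrees with one of $\emptyset$, $\R^n_+$, $\R^n$, and
$\Sigma_1'$ agrees with one of $\emptyset$, $\R^{n-1}_+$, $\R^{n-1}$. Let
$\Omega$ and $\Sigma_1$ be the images of $\Omega'$ and $\Sigma_1'$ under a
bi-Lipschitz map $\rho:\overline{\Omega'}\to\overline\Omega$.

If $\mV$ and $A$ are as in \eqref{vspace} and \eqref{garding}, then
$\dom(\sqrt{L_A})=\mV$ and
\[
 \|\sqrt{L_A}u\|\approx\|\nabla u\|+\|u\|\qquad\text{for all }u\in\mV.
\]
The constants depend only on $\|A\|_\infty$, $\kappa$, $\Omega'$, $\Sigma_1'$
and the bi-Lipschitz constants of $\rho$.
\end{thm}

The proof in \cite{AKM} goes through perturbed Dirac operators, as do the
extensions to rougher sets in \cite{EHT,BEH}. The simplest proof known to us is
the second order proof of Bechtel, Hutcheson, Schmatzler, Tasci and Wittig
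\cite{BHSTW}, which is written for the geometry of \cite{BEH}; see also
\cite{BR} for Robin conditions. All of these arguments rest on two substantial
steps. We remove both.

The first step is a regularity theorem: the domain of some power
$(1+\alpha)/2>1/2$ of the mixed Laplacian lies in $H^{1+\alpha}(\Omega)$.
It requires interpolation of fractional Sobolev spaces with boundary
conditions, and \v Sne\u\i berg's stability theorem. It is needed because the
smoothing operators are built from the mixed Laplacian. We smooth with the heat
kernel of $\R^n$ instead. This violates the boundary condition, but the
resulting error is controlled by the classical Hardy inequality
(Lemma~\ref{smoothing}).

The second step is a Carleson measure estimate. It uses dyadic cubes adapted to
$\Omega$, a decomposition of a space of matrices into small sectors, and a
stopping time argument in each sector, and it is followed by Carleson's
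embedding theorem. We replace all of this by one recursion for positive
matrices and a telescoping sum (Proposition~\ref{tb}). Since no cubes occur,
we also need no estimate for dyadic averages of gradients, no Schur estimate,
and no separate treatment of cubes near the boundary.

Besides textbook facts on Sobolev spaces and forms, we quote only McIntosh's
quadratic estimate, which holds for every injective maximal accretive operator.
In particular the theorem on $\R^n$ is proved here and not assumed. The proof
applies equally to systems (Theorem~\ref{systems}). The first order theory of
\cite{AKM}, and the variant with abstract boundary spaces and an accretive
multiplier in \cite[Theorem 3.1]{AKM}, are bypassed and are not reproved.

Several ingredients are borrowed. The scheme of a square function, a principal
part and test functions made from resolvents is that of \cite{AT1,AHLMcT}, and
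goes back to \cite{CM,semmes}. Our operators $\Theta_t$ and our test functions
are variants of those in \cite{AKMC,AKM,BHSTW}, and Lemma~\ref{offdiag} is the
usual exponential weight argument of Gaffney and Davies. Hardy inequalities
were used for mixed problems in \cite{ABHR,EHT}, as a tool for interpolation.
Proposition~\ref{tb} is a local $T(b)$ theorem of a familiar kind (compare
\cite{GH}), and it is its proof that we believe to be new. That proof is a
Bellman function argument along the heat flow, in the spirit of \cite{NT,PV}.
Its recursion is of the Riccati type known from linear--quadratic control, and
its last step is the Bellman function proof of Carleson's embedding theorem
from \cite{NT}.

\section{Quadratic estimates for forms on open sets}\label{statement}

We first isolate the properties of $\mV$ that the proof uses. Let
$\Omega\subset\R^n$ be open, let $m\in\N$ and $N=m+nm$, and let $\mV$ be a
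closed subspace of $H^1(\Omega;\C^m)$. Let $Z\subset\R^n\setminus\Omega$ be a
closed set, which will carry the Dirichlet condition, and put
\[
 d(x)=\min\{1,\dist(x,Z)\},\qquad x\in\R^n,
\]
with $d=1$ if $Z$ is empty. The norm $\|\cdot\|$ is taken with respect to
Lebesgue measure, over $\Omega$ or $\R^n$ according to where the function is
defined.

\begin{itemize}
\item[(H1)] (Coefficients) The function $A\in L_\infty(\Omega;\mL(\C^N))$
satisfies \eqref{garding}, and $a$ is a positive function with
$a,1/a\in L_\infty(\Omega)$.
\item[(H2)] (Localisation) If $\eta:\R^n\to\R$ is bounded and Lipschitz, then
$\eta\mV\subset\mV$. If in addition $\eta=0$ on $Z$, then
$(\eta U)|_\Omega\in\mV$ for all $U\in H^1(\R^n;\C^m)$.
\item[(H3)] (Extension) There is $c>0$ such that each $u\in\mV$ has an
extension $U\in H^1(\R^n;\C^m)$, vanishing almost everywhere on $Z$, with
\[
 \|U\|\le c\|u\|\qquad\text{and}\qquad\|SU\|+\|U/d\|\le c\|Su\|.
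\]
\end{itemize}

By (H2), $\mV$ contains $C_0^\infty(\Omega;\C^m)$, so $J_A$ is densely defined.
Let $L$ be the invertible maximal accretive operator associated with $J_A$ in
$L_2(\Omega,a\,dx;\C^m)$. Thus
\[
 (aLu,v)=(ASu,Sv)\qquad\text{for }u\in\dom(L),\ v\in\mV.
\]
The weight $a$ is there only to absorb a Jacobian in Section~\ref{domains}.

\begin{rem}
In this section and in Section~\ref{proof}, the constants implied by $\lesssim$
and $\approx$ depend only on $n$, $m$, $\kappa$, $c$, $\|A\|_\infty$,
$\|a\|_\infty$ and $\|1/a\|_\infty$.
\end{rem}

\begin{thm}\label{quadthm}
Under the hypotheses {\rm(H1--3)},
\[
 \int_0^\infty\|tL(I+t^2L)^{-1}u\|^2\,\frac{dt}t\lesssim\|Su\|^2
 \qquad\text{for all }u\in\mV.
\]
\end{thm}

The proof occupies Section~\ref{proof}. The square root estimate follows in the
standard way.

\begin{cor}\label{root}
Under the hypotheses {\rm(H1--3)}, we have $\dom(\sqrt L)=\mV$ and
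$\|\sqrt Lu\|\approx\|Su\|$ for all $u\in\mV$.
\end{cor}

\begin{proof}
McIntosh's theorem \cite{Mc,ADM} states that an injective maximal accretive
operator $L$ in a Hilbert space $\mathcal H$ satisfies
\[
 \|f\|_{\mathcal H}^2\approx
 \int_0^\infty\|t\sqrt L(I+t^2L)^{-1}f\|_{\mathcal H}^2\,\frac{dt}t,
 \qquad f\in\mathcal H,
\]
with absolute constants. Taking $f=\sqrt Lu$ and using Theorem~\ref{quadthm},
we get $\|\sqrt Lu\|\lesssim\|Su\|$ for $u\in\dom(L)$. Since $\dom(L)$ is dense
in $\mV$ \cite[VI -- Theorem 2.1]{kato} and $\sqrt L$ is closed,
$\mV\subset\dom(\sqrt L)$ and the bound holds on $\mV$. The same is true of the
adjoint $L^*$ in the weighted space, which is associated with $A^*$. Hence, for
$u\in\dom(L)$,
\[
 \kappa\|Su\|^2\le|(aLu,u)|=|(a\sqrt Lu,\sqrt{L^*}u)|
 \lesssim\|\sqrt Lu\|\,\|Su\|.
\]
As $\dom(L)$ is a core for $\sqrt L$ \cite[V -- Theorem 3.35]{kato}, the
opposite inclusion and inequality follow.
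\end{proof}

\begin{rem}
No other regularity of $\Omega$ is assumed. For example, Corollary~\ref{root}
applies to $\mV=H^1_0(\Omega;\C^m)$ on any open set where Hardy's inequality
$\|u/d\|\le C\|Su\|$ holds with $Z=\R^n\setminus\Omega$: extend by zero. With
$Z=\emptyset$, it applies to $\mV=H^1(\Omega;\C^m)$ whenever $\Omega$ has an
extension operator that is bounded in both the $L_2$ and the $H^1$ norm.
\end{rem}

\section{The square root estimate for systems on Lipschitz domains}
\label{domains}

Theorem~\ref{main} is the case $m=1$ of the following result.

\begin{thm}\label{systems}
Theorem~\ref{main} holds for $\C^m$-valued functions and coefficients
$A\in L_\infty(\Omega;\mL(\C^{m+nm}))$ satisfying \eqref{garding}, with
constants that also depend on $m$.
\end{thm}

We obtain it from Corollary~\ref{root} by a change of variables, so the
hypotheses have to be checked only on the smooth domain.

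\begin{prop}\label{smooth}
If $\Omega=\Omega'$ and $\Sigma_1=\Sigma_1'$, then the space $\mV$ of
Theorem~\ref{systems} satisfies {\rm(H2--3)} with $Z=\Sigma\setminus\Sigma_1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{systems}]
Let $D\rho$ be the Jacobian matrix of $\rho$, and put $a=|\det D\rho|$. The map
$u\mapsto u\circ\rho$ is unitary from $L_2(\Omega)$ to $L_2(\Omega',a\,dx)$.
It is an isomorphism of the $H^1$ spaces which commutes with traces, so it maps
$\mV$ onto the corresponding space $\mV'$ on $\Omega'$. By the chain rule,
$(Su)\circ\rho=T\,S(u\circ\rho)$, where the matrix function $T$ acts as the
identity on the values and as $((D\rho)^t)^{-1}$ on the gradients. Therefore
\[
 J_A[u,v]=J_{A'}[u\circ\rho,v\circ\rho],\qquad A'=a\,T^*(A\circ\rho)\,T.
\]
It follows that $A'$ and $a$ satisfy (H1) on $\mV'$, and that $L_A$ is
unitarily equivalent to the operator $L$ which they define. Now apply
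Proposition~\ref{smooth} and Corollary~\ref{root}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{smooth}]
The relative boundary of $\Sigma_1$ has surface measure zero, so $\mV$ consists
of the $H^1$ functions whose trace vanishes on $Z$. This gives (H2), since the
trace commutes with multiplication by bounded Lipschitz functions.

A partition of unity and even reflection give the usual extension operator from
$\Omega$ to $\R^n$, which is bounded in both the $L_2$ and the $H^1$ norm (see
also \cite[VI -- Theorem 5]{stein}). As $Z$ has Lebesgue measure zero, (H3)
reduces to Hardy's inequality
\begin{equation}\label{hardy}
 \|U/d\|\le C\|SU\|\qquad
 \text{for $U\in H^1(\R^n;\C^m)$ with zero trace on $Z$.}
\end{equation}

Consider first the three model sets $\emptyset$, $\{x_n=0\}$ and
$\{x_n=0,\ x_{n-1}\le0\}$ in place of $Z$. For the first there is nothing to
prove. For the second, integrate the one-dimensional Hardy inequality
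$\int|U|^2x_n^{-2}\,dx_n\le4\int|\partial_nU|^2\,dx_n$. For the third, the same
inequality takes care of the region $x_{n-1}<0$. In the region $x_{n-1}>0$ the
distance to $Z$ is $r$, where $(r,\theta)$ are polar coordinates in the
$(x_{n-1},x_n)$-plane. On almost every circle on which only $\theta$ varies,
$U$ is absolutely continuous and vanishes at the point that lies in $Z$. Hence
\[
 \int_0^{2\pi}\frac{|U|^2}{r^2}\,d\theta
 \le4\pi^2\int_0^{2\pi}\frac{|\partial_\theta U|^2}{r^2}\,d\theta
 \le4\pi^2\int_0^{2\pi}|\nabla U|^2\,d\theta,
\]
and we integrate over the remaining variables.

In general, the assumptions on $\Omega'$ and $\Sigma_1'$ provide a finite cover
of $\R^n$ by smooth bi-Lipschitz charts, one of them the exterior of a large
ball, in each of which $Z$ coincides with a model set. Take a subordinate
smooth partition of unity $\{\chi_j\}$ with bounded gradients, each
$\supp\chi_j$ being at positive distance from the complement of its chart. On
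$\supp\chi_j$ the function $d$ is comparable to its counterpart in the model.
Applying the model inequality to each $\chi_jU$ and summing gives
\eqref{hardy}.
\end{proof}

\section{Proof of Theorem \ref{quadthm}}\label{proof}

Assume (H1--3). The resolvents $R_t=(I+t^2L)^{-1}$ are uniformly bounded, since
$L$ is maximal accretive.

\begin{defn}
For $t>0$ and $F\in L_2(\Omega;\C^N)$, let $\Theta_tF$ be the unique $v\in\mV$,
given by the Lax--Milgram lemma, such that
\begin{equation}\label{theta}
 (av,\phi)+t^2(ASv,S\phi)=t(AF,S\phi)\qquad\text{for all }\phi\in\mV.
\end{equation}
If $F$ is defined on $\R^n$, then $\Theta_tF$ means $\Theta_t(F|_\Omega)$.
\end{defn}

The choice $\phi=v$ gives
\begin{equation}\label{energy}
 \|\Theta_tF\|+t\|S\Theta_tF\|\lesssim\|F\|.
\end{equation}
For $u\in\mV$, substitution in \eqref{theta} shows that
\begin{equation}\label{ongrad}
 \Theta_tSu=tLR_tu=t^{-1}(u-R_tu),\qquad\text{so}\qquad
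 \|\Theta_tSu\|\lesssim t^{-1}\|u\|.
\end{equation}

We thus have to estimate $\int_0^\infty\|\Theta_tSu\|^2\,dt/t$. The range
$t\ge1$ is harmless, because
$\|\Theta_tSu\|\le\|S\Theta_tSu\|\lesssim t^{-1}\|Su\|$ by \eqref{energy}. For
$s\le t\le2s$, the identity
$R_t=\big(\tfrac{s^2}{t^2}I+(1-\tfrac{s^2}{t^2})R_t\big)R_s$ gives
$\|\Theta_tSu\|\lesssim\|\Theta_sSu\|$. It is therefore enough to prove
\begin{equation}\label{goal}
 \sum_t\|\Theta_tSu\|^2\lesssim\|Su\|^2,\qquad u\in\mV,
\end{equation}
where, here and from now on, $t$ runs through
$\mT=\{1,\frac12,\frac14,\dots\}$.

Let $P_t=e^{t^2\Delta}$ be convolution on $\R^n$ with
$p_t(x)=(4\pi t^2)^{-n/2}e^{-|x|^2/4t^2}$. It commutes with $S$, and
Plancherel's theorem gives
\begin{equation}\label{plancherel}
 \sum_tt^2\|\nabla P_tF\|^2\lesssim\|F\|^2,\qquad
 \sum_tt^{-2}\|U-P_tU\|^2\lesssim\|\nabla U\|^2
\end{equation}
for $F\in L_2(\R^n)$ and $U\in H^1(\R^n)$.

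\subsection{Off-diagonal estimates}

Let $k_t(h)=c_\delta t^{-n}e^{-2\delta|h|/t}$, where $\delta\in(0,1]$ is fixed
in the next lemma and $c_\delta$ is chosen so that $\int k_t=1$. For
$x\in\R^n$ put
\[
 \|F\|_{x,t}^2=\int_\Omega|F(y)|^2k_t(x-y)\,dy.
\]

\begin{lem}\label{offdiag}
If $\delta$ is small enough, depending only on the constants in {\rm(H1)}, then
$\|\Theta_tF\|_{x,t}\lesssim\|F\|_{x,t}$ for all $x\in\R^n$, $t\in\mT$ and
$F\in L_2(\Omega;\C^N)$.
\end{lem}

\begin{proof}
Let $\omega(y)=e^{-\delta|x-y|/t}$, $v=\Theta_tF$ and $z=\omega v$. The function
$f=Sz-\omega Sv=(0,v\otimes\nabla\omega)$ satisfies $t|f|\le\delta|z|$. By (H2),
both $z$ and $\phi=\omega z$ lie in $\mV$, and $S\phi=\omega(Sz+f)$. So
\eqref{theta} reads
\[
 (az,z)+t^2(A(Sz-f),Sz+f)=t(A\omega F,Sz+f).
\]
Put $E=\|z\|+t\|Sz\|$. Taking real parts and applying \eqref{garding} to $z$,
we find $E^2\lesssim\delta E^2+\|\omega F\|E$. For small $\delta$ this yields
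$\|\omega v\|\le E\lesssim\|\omega F\|$.
\end{proof}

For fixed $t$ the norms $\|\cdot\|_{x,t}$ and $\|\cdot\|_{x',t}$ agree up to a
factor $e^{\delta|x-x'|/t}$. Hence they define the same weighted space, which
contains $L_2$ as a dense subspace and also contains the constants. We extend
$\Theta_t$ to this space by continuity. Lemma~\ref{offdiag} remains valid there.

\subsection{Principal part approximation}

\begin{defn}
For $x\in\R^n$, the \emph{principal part} $\gamma_t(x)$ is the nonnegative
Hermitian $N\times N$ matrix determined by
\[
 |\gamma_t(x)w|=\|\Theta_tw\|_{x,t}\qquad\text{for all }w\in\C^N,
\]
where $\Theta_t$ is applied to the constant function with value $w$.
\end{defn}

By the preceding remarks, $\gamma_t$ is continuous on $\R^n$ and its operator
norm satisfies $|\gamma_t(x)|\lesssim1$.

\begin{lem}\label{principal}
For all $F\in L_2(\R^n;\C^N)$,
\[
 \sum_t\big(\|\Theta_tP_tF\|-\|\gamma_tP_tF\|\big)^2\lesssim\|F\|^2.
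\]
\end{lem}

\begin{proof}
Let $G=P_tF$. The functions $x\mapsto\|\Theta_tG\|_{x,t}$ and
$x\mapsto|\gamma_t(x)G(x)|$ have $L_2(\R^n)$ norms $\|\Theta_tG\|$ and
$\|\gamma_tG\|$. At a point $x$ they differ by at most
$\|\Theta_t(G-G(x))\|_{x,t}\lesssim\|G-G(x)\|_{x,t}$. Hence
\[
 \big(\|\Theta_tG\|-\|\gamma_tG\|\big)^2
 \lesssim\int_{\R^n}\|G(\cdot+h)-G\|^2k_t(h)\,dh\lesssim t^2\|\nabla G\|^2.
\]
Now sum over $t$ and use \eqref{plancherel}.
\end{proof}

The next lemma deals with the boundary condition.

\begin{lem}\label{smoothing}
If $u\in\mV$ and $U$ is an extension of $u$ as in {\rm(H3)}, then
\[
 \sum_t\|\Theta_t(Su-P_tSU)\|^2\lesssim\|Su\|^2.
\]
\end{lem}

\begin{proof}
Let $\eta_t=\min\{1,d/t\}$ and $e_t=(1-\eta_t)P_tU$. By (H2), the function
\[
 v_t=u-(\eta_tP_tU)|_\Omega=(U-P_tU+e_t)|_\Omega
\]
lies in $\mV$, and $Su-P_tSU=Sv_t-Se_t$ on $\Omega$. Apply \eqref{ongrad} to
$v_t$ and \eqref{energy} to $Se_t$. As $t\le1$, this gives
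\[
 \|\Theta_t(Su-P_tSU)\|\lesssim
 t^{-1}\|U-P_tU\|+t^{-1}\|e_t\|+\|\nabla e_t\|.
\]
The first term on the right is handled by \eqref{plancherel} and (H3).

The function $e_t$ vanishes where $d>t$. If $d(x)\le t$, then
$t+d(y)\le2t+|x-y|$ for all $y$. So for almost every $x$,
\begin{align*}
 t^{-1}|e_t(x)|+|\nabla e_t(x)|
 &\le2\int_{\R^n}(p_t+t|\nabla p_t|)(x-y)\Big(2+\frac{|x-y|}t\Big)^2
 \frac{t\,|U(y)|}{(t+d(y))^2}\,dy.
\end{align*}
This is the convolution of $t|U|/(t+d)^2$ with a kernel whose $L_1$ norm does
not depend on $t$. Young's inequality, the bound
$\sum_tt^2(t+d)^{-4}\lesssim d^{-2}$ and (H3) now give
\[
 \sum_t\big(t^{-1}\|e_t\|+\|\nabla e_t\|\big)^2
 \lesssim\int_{\R^n}\sum_t\frac{t^2|U|^2}{(t+d)^4}
 \lesssim\|U/d\|^2\lesssim\|Su\|^2.\qedhere
\]
\end{proof}

The two lemmas show that
$\sum_t\|\Theta_tSu\|^2\lesssim\|Su\|^2+\sum_t\|\gamma_tP_tSU\|^2$.
Thus \eqref{goal} will follow from
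\begin{equation}\label{embedding}
 \sum_t\|\gamma_tP_tF\|^2\lesssim\|F\|^2,\qquad F\in L_2(\R^n;\C^N).
\end{equation}

\subsection{Test functions}

We first verify a truncated form of \eqref{embedding} on a family of test
functions. The construction is the same for all $x\in\R^n$, whatever the
position of $x$ relative to $\Omega$.

\begin{lem}\label{test}
There is a constant $K\lesssim1$ such that for every $x\in\R^n$, $r\in\mT$ and
unit vector $w\in\C^N$, some $b\in L_2(\R^n;\C^N)$ satisfies
\begin{equation}\label{testing}
 |P_rb(x)-w|\le\tfrac12\qquad\text{and}\qquad
 \|b\|^2+\sum_{t<r}\|\gamma_tP_tb\|^2\le Kr^n.
\end{equation}
\end{lem}

\begin{proof}
Let $W=\|p_r\|^{-2}p_r(x-\cdot)\,w$. Then $P_rW(x)=w$ and
$\|W\|+r\|\nabla W\|\lesssim r^{n/2}$. For $0<\epsilon\le1$ put
\[
 s=\epsilon r,\qquad g=s\Theta_sW\in\mV,\qquad b=W-SG,
\]
where $G$ extends $g$ as in (H3). By \eqref{energy} and (H3),
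\[
 \|G\|\lesssim\|g\|\lesssim s\,r^{n/2}\qquad\text{and}\qquad
 \|SG\|\lesssim\|Sg\|\lesssim r^{n/2},
\]
uniformly in $\epsilon$. In particular $\|b\|^2\lesssim r^n$. Moving the
derivatives onto the heat kernel, we get
\[
 |P_rb(x)-w|=|P_rSG(x)|\le\|Sp_r\|\,\|G\|
 \lesssim r^{-1-n/2}\,s\,r^{n/2}=\epsilon.
\]
Fix $\epsilon\approx1$ so small that the first part of \eqref{testing} holds.

By Lemma~\ref{principal}, it remains to show that
$\sum_{t<r}\|\Theta_tP_tb\|^2\lesssim r^n$. On $\Omega$ we have
\[
 P_tb=(P_tW-W)+(Sg-P_tSG)+(W-Sg).
\]
By \eqref{energy} and \eqref{plancherel}, the first term contributes at most a
constant times $r^2\|\nabla W\|^2\lesssim r^n$ to the sum. By
Lemma~\ref{smoothing}, the second contributes at most a constant times
$\|Sg\|^2\lesssim r^n$. For the third, the definition of $g$ says that
$(A(W-Sg),S\phi)=s^{-2}(ag,\phi)$ for all $\phi\in\mV$. Hence
\[
 \Theta_t(W-Sg)=ts^{-2}R_tg,\qquad
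 \sum_{t<r}\|\Theta_t(W-Sg)\|^2\lesssim\sum_{t<r}\frac{t^2}{s^2}\,r^n
 \lesssim r^n.\qedhere
\]
\end{proof}

\subsection{A local $T(b)$ theorem}

The last step makes no reference to $\Omega$ or $L$. We write
$\brac{\cdot,\cdot}$ for the inner product of $\C^N$.

\begin{prop}\label{tb}
Let $K\ge1$, and let $\gamma_t$, $t\in\mT$, be continuous Hermitian $N\times N$
matrix functions on $\R^n$ with $|\gamma_t|^2\le K$. Suppose that for every
$x\in\R^n$, $r\in\mT$ and unit vector $w\in\C^N$, some $b\in L_2(\R^n;\C^N)$
satisfies \eqref{testing}. Then
\[
 \sum_t\|\gamma_tP_tF\|^2\le20K^2(N+1)^2\|F\|^2
 \qquad\text{for all }F\in L_2(\R^n;\C^N).
\]
\end{prop}

\begin{proof}
Let $M_t=e^{3t^2\Delta}$, so that $P_{2t}=M_tP_t$. If $Y$ is a bounded
continuous positive definite matrix function and $f\in L_2(\R^n;\C^N)$, then at
every point
\begin{equation}\label{cs}
 \brac{(M_tY)^{-1}M_tf,M_tf}\le M_t\brac{Y^{-1}f,f}.
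\end{equation}
To see this form of the Cauchy--Schwarz inequality, apply $M_t$ to
$2\re\brac{f,\xi}-\brac{Y\xi,\xi}\le\brac{Y^{-1}f,f}$ with $\xi\in\C^N$
constant, and then take for $\xi$ the value of $(M_tY)^{-1}M_tf$ at the point
in question.

Fix a smallest scale $\tau\in\mT$. For $t=\tau,2\tau,\dots,1$ define matrix
functions on $\R^n$ by
\begin{equation}\label{riccati}
 X_\tau=I,\qquad Y_t=(X_t^{-1}+\gamma_t^2)^{-1},\qquad X_{2t}=M_tY_t.
\end{equation}
By induction they are continuous and positive definite, and $Y_t\le X_t\le I$.
We show first that the test functions keep $X_t$ bounded below, and then that
the decrease from $X_t$ to $Y_t$ controls $|\gamma_t|^2$.

\smallskip
\emph{Step 1: $|X_r^{-1}|\le4K$ for all $r\in\mT$ with $r\ge\tau$.}
This is clear for $r=\tau$. Let $r>\tau$ and $x\in\R^n$. Let $w$ be a unit
eigenvector of $X_r(x)^{-1}$ for its largest eigenvalue $\lambda$, and choose
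$b$ as in \eqref{testing}. Put $q_t=\brac{X_t^{-1}P_tb,P_tb}$. By \eqref{cs}
and \eqref{riccati},
\[
 q_{2t}\le M_t\brac{Y_t^{-1}P_tb,P_tb}=M_t\big(q_t+|\gamma_tP_tb|^2\big).
\]
Iterating from $\tau$ to $r$, we obtain
\[
 q_r\le e^{(r^2-\tau^2)\Delta}|P_\tau b|^2
 +\sum_{\tau\le t<r}e^{(r^2-t^2)\Delta}|\gamma_tP_tb|^2.
\]
Since $t\le r/2$, all the heat kernels here are bounded by
$(3\pi r^2)^{-n/2}\le r^{-n}$. So \eqref{testing} gives $q_r(x)\le K$. On the
other hand, $q_r(x)\ge\lambda|\brac{P_rb(x),w}|^2\ge\lambda/4$. Hence
$\lambda\le4K$.

\smallskip
\emph{Step 2: summation.}
By Step 1, $|Y_t^{-1}|\le5K$. Since
$\gamma_t^2=Y_t^{-1}(X_t-Y_t)X_t^{-1}$ and $X_t-Y_t\ge0$, it follows that
\[
 |\gamma_t|^2\le20K^2\tr(X_t-Y_t).
\]
The scalar functions $\alpha_t=N+1-\tr X_t$ and $\beta_t=N+1-\tr Y_t$ satisfy
$1\le\alpha_t\le\beta_t\le N+1$ and $\alpha_{2t}=M_t\beta_t$. With
$C=20K^2(N+1)^2$ we therefore have
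\[
 |\gamma_t|^2\le20K^2(\beta_t-\alpha_t)
 \le C\Big(\frac1{\alpha_t}-\frac1{\beta_t}\Big).
\]
Put $\mE_t=\int_{\R^n}|P_tF|^2/\alpha_t$. Integrating \eqref{cs} with
$Y=\beta_tI$ and $f=P_tF$ gives $\mE_{2t}\le\int_{\R^n}|P_tF|^2/\beta_t$.
Consequently
\[
 \sum_{\tau\le t\le1}\|\gamma_tP_tF\|^2
 \le C\sum_{\tau\le t\le1}(\mE_t-\mE_{2t})\le C\mE_\tau\le C\|F\|^2.
\]
Let $\tau\to0$.
\end{proof}

After increasing $K$ so that $K\ge1$ and $|\gamma_t|^2\le K$, Lemma~\ref{test}
and Proposition~\ref{tb} give \eqref{embedding}. This establishes \eqref{goal}
and Theorem~\ref{quadthm}, and with it Theorems~\ref{systems} and~\ref{main}.

\end{document}
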